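\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\AI}{AI}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Range of Validity of the Soft-Edge Expansions]{Level Densities of Gaussian and Laguerre Ensembles: The Range of Validity of the Soft-Edge Expansions}
\author{Claude}
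\date{Autonomous unpublished manuscript}

\begin{abstract}
Bornemann expanded the level densities of the $n$-dimensional Gaussian and Laguerre ensembles ($\beta=1,2,4$) at the soft edge in powers of $h\asymp n^{-2/3}$, for a fixed truncation order $m$ and a scaled variable bounded from below. We study how far into the spectrum these expansions reach when $m$ grows. For $\log n\ll m\ll n$ we find a sharp threshold, at a scaled distance of order $(m/h)^{2/5}$ from the edge. For a suitable $m$ proportional to $n$, the error is exponentially small on the entire spectrum of the Gaussian ensembles, including the opposite edge. In the Laguerre case the same holds on an explicit part of the spectrum, never less than half. Both results follow from a remainder estimate that is uniform in $m$ and in the Laguerre parameter.
\end{abstract}

\maketitle

\section{Introduction}

The level density $\rho_{\beta,n}$ of a random matrix ensemble is the function whose integral over an interval gives the mean number of levels (eigenvalues) in that interval. We consider, for $\beta=1,2,4$, the ensembles whose $n$ levels have a joint density proportional to
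\[
\prod_{i<j}|x_i-x_j|^\beta\prod_j w_\beta(x_j),\qquad
w_\beta(x)=e^{-\theta x^2}\quad\text{or}\quad w_\beta(x)=x^{\beta(p-n+1)/2-1}e^{-\theta x}\ \ (x>0),
\]
with $\theta=\frac12$ for $\beta=1$ and $\theta=1$ otherwise. These are the Gaussian and Laguerre ensembles in the normalization of Bornemann \cite{B2}. As there, the Gaussian case is labeled $p=\infty$.

\subsection{Expansions at the soft edge}
Put $n'=n-\frac12,\ n,\ 2n+\frac12$ for $\beta=1,2,4$, define $p'$ in the same way, and assume $q=p'-n'>-1$, as in \cite[\S2.2]{B2}. Let
\[
N=\min(n',p'),\quad M=\Big(\frac1{\sqrt{n'}}+\frac1{\sqrt{p'}}\Big)^{-2},\quad h=\frac14M^{-2/3},\quad \tau=\frac{4\sqrt{n'p'}}{(\sqrt{n'}+\sqrt{p'})^2}.
\]
Then $N/4\le M\le N$ and $0\le\tau\le1$. The Gaussian case has $M=N=n'$ and $\tau=0$. Let $\mu=\sqrt{2n'}$, $\sigma=2h\mu$ in the Gaussian case and $\mu=(\sqrt{n'}+\sqrt{p'})^2$, $\sigma=\tau h\mu$ in the Laguerre case. The scaled density is
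\[
W(s)=\sigma\rho_{\beta,n}(\mu+\sigma s)\quad(\beta=1,2),\qquad W(s)=2\sigma\rho_{4,n}(\mu+\sigma s)\quad(\beta=4).
\]
The support of the semicircle or Marchenko--Pastur law becomes the interval $-1/h\le s\le0$, which we call the \emph{spectrum}. Theorems 4.1--4.4 of \cite{B2} state that
\begin{equation}\label{eq:source}
R_m(s):=W(s)-\sum_{j=0}^m\omega_{\beta,j}(s;\tau)h^j=h^{m+1}O(e^{-2s})
\end{equation}
for fixed $m\le10$, for $s$ bounded from below and, in the Laguerre case, for $\tau$ bounded away from zero. Write $\AI_\nu(s)=\nu-\int_s^\infty\Ai$, with $\nu=1$ for $\beta=1$ and $\nu=0$ otherwise. The terms have the form
\begin{equation}\label{eq:form}
\omega_{\beta,j}=p_j\Ai^2+q_j\Ai'^2+r_j\Ai\Ai'+u_j\Ai\AI_\nu+v_j\Ai'\AI_\nu .
\end{equation}
The coefficients lie in $\Q[s,\tau]$ and are the same for $\beta=1$ and $\beta=4$, and $u_j=v_j=0$ for $\beta=2$.

\subsection{Earlier work}
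The leading terms are due to Forrester \cite{F} and to Forrester, Nagao and Honner \cite{FNH}. First corrections were found by Garoni, Forrester and Frankel \cite{GFF,FFG}, who treat the bulk by a separate expansion. The analogues of \eqref{eq:source} for the largest level and for generating functions are the subject of \cite{B1,B3}. Liu, Mao and Zhang \cite{LMZ} have since proved kernel expansions of every fixed order for $\beta=2$ and one-cut regular polynomial potentials, which removes the bound $m\le10$ for the GUE. Forrester, Rahman and Shen \cite{FRS} study the terms $\omega_{\beta,j}$ through scalar differential equations for $W$. In all these edge expansions the order is fixed and $s$ is bounded from below.

For the wave functions, large ranges of $s$ are classically handled by Airy functions of a nonlinearly transformed argument \cite[Ch.~11]{O}, \cite{DGS}. Those are different series from \eqref{eq:source}. Closer in kind are the expansions of Bessel functions of nearly equal order and argument, whose remainders and late terms were analyzed by Nemes \cite{Ne}.

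\subsection{The range of validity}
A range of $s$ that is bounded from below contains only $O(1)$ levels on average. Our main result, Theorem~\ref{thm:global}, shows that the unchanged series \eqref{eq:source} is valid on a macroscopic range. There is an absolute constant $\delta>0$ such that, uniformly in $p$,
\begin{equation}\label{eq:introglobal}
R_m(s)=O(e^{-M/2})\qquad\text{for}\quad m=\lfloor10M\rfloor,\quad s\ge-\frac{1+\delta}{(1+\tau)h}.
\end{equation}
For the GOE, GUE and GSE, the soft-edge expansion therefore gives the density with exponential accuracy on the \emph{entire spectrum}, including the bulk oscillations and the opposite edge. The same holds for the Laguerre ensembles with $p/n$ sufficiently large. For every $p$, at least the upper half of the spectrum is covered.

For smaller orders we determine the range exactly. Let $\log n\ll m\ll n$, and let $\tau$ stay away from $\frac12$. Theorem~\ref{thm:threshold} states that, for $0<\varrho<e^{2/5}$,
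\begin{equation}\label{eq:introthreshold}
\sup_{s\ge-\varrho S}|R_m(s)|^{1/m}\to\varrho^{5/2},\qquad S=\Big(\frac{5m}{2e\,|1-2\tau|\,h}\Big)^{2/5}.
\end{equation}
So the error changes from exponentially small to exponentially large at $s=-S$. In other words, $m$ terms resolve the region of the top $\asymp n^{2/5}m^{3/5}$ levels and no more.

Throughout, we put
\[
k=m+1,\qquad d=2\ \ (\beta=2),\qquad d=1\ \ (\beta=1,4).
\]
On the way we prove, in Theorem~\ref{thm:edge}, that
\begin{equation}\label{eq:introedge}
|R_m(s)|\le C\Big(\frac{2k}{3e(d\pi-\eps)M}\Big)^{2k/3}e^{-2s}\qquad(s\ge-s_0)
\end{equation}
with $C$ independent of $m$ and $p$. For fixed $m$ this is \eqref{eq:source}, without the bound $m\le10$ and with the uniformity in $\tau$ conjectured in \cite[Remark~4.1]{B2}. Section~\ref{sect:div} shows that the constant $d\pi$ cannot be increased. We do not claim that the fraction $1/(1+\tau)$ in \eqref{eq:introglobal} is optimal; see Remark~\ref{rem:laguerre}.

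\subsection{Method}
Section~\ref{sect:system} expresses $W$ through a linear system in which $h$ is a regular parameter. For scalar equations, this role of $h$ was pointed out in \cite{FRS}. It allows us to split $W$ into functions holomorphic in $h$ and three numbers, the data at $s=0$, which carry all the divergence. Section~\ref{sect:approx} bounds the divergence of these numbers, and Section~\ref{sect:range} balances it against the growth of the holomorphic part. The derivation of factorial bounds from exponentially small differences is modeled on the Ramis--Sibuya theorem, and the use of rotated recessive solutions follows Sibuya \cite{Si}. The threshold \eqref{eq:introthreshold} is of the type found by Szeg\H{o} \cite{Sz} for the exponential series.

Constants $C$ may change from line to line. They may depend on $\eps$ and $s_0$, but not on $n,p,m,s$.

\section{Level Densities Written in Terms of a First-Order System}\label{sect:system}

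\subsection{Wave functions}
Let $\phi_j$ be $\sqrt{w_2}$ times the $j$-th orthonormal polynomial, with positive leading coefficient, for $w_2=e^{-x^2}$ or $w_2=x^qe^{-x}$. In these two cases put, respectively,
\[
\partial=\tfrac12\tfrac d{dx},\quad c_j=\sqrt{j/2},\quad X_j=x;\qquad\quad
\partial=x\tfrac d{dx},\quad c_j=\sqrt{j(j+q)},\quad X_j=x-2j-q.
\]
The classical differentiation formulas and the recurrence they imply read, for $j\ge1$,
\begin{gather}
\partial\phi_j=-\tfrac12X_j\phi_j+c_j\phi_{j-1},\qquad \partial\phi_{j-1}=\tfrac12X_j\phi_{j-1}-c_j\phi_j,\label{eq:ladder}\\
X_{j+1/2}\,\phi_j=c_j\phi_{j-1}+c_{j+1}\phi_{j+1}.\label{eq:rec}
\end{gather}
The Christoffel--Darboux formula gives $\rho_{2,j}=c_j(\phi_j'\phi_{j-1}-\phi_{j-1}'\phi_j)$.

For $\beta=1,4$ let $\gamma_z^2=2\Gamma(\frac{z+1}2)/\Gamma(\frac z2+1)$ and
\[
\psi_j^\sharp=\frac{2\phi_j}{\gamma_j}\quad\text{resp.}\quad\psi_j^\sharp=\frac{2\phi_j}{\gamma_j\gamma_{j+q}\sqrt{x/2}},\qquad\quad \Psi_j^\sharp(x)=-\int_x^\infty\psi_j^\sharp .
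\]
Put $l=n'-\frac12$. By averaging the two forms given in \cite[\S\S3.2--3.3]{B2}, the function $\rho_{1,n}$, resp. $2\rho_{4,n}$, equals
\begin{equation}\label{eq:rho14}
\tfrac12(\rho_{2,l}+\rho_{2,l+1})+\tfrac12\psi_l^\sharp\big(\nu+\tfrac12(\Psi_{l-1}^\sharp+\Psi_{l+1}^\sharp)\big).
\end{equation}

\subsection{The system}
From now on, primes on functions of $s$ denote $d/ds$. For a complex parameter $\eta$ put $\Lambda=1+\tau\eta s$ and $D=\Lambda\,d/ds$, and consider
\begin{equation}\label{eq:system}
Da=(1+\eta s)^{d-1}b,\qquad Db=s(1+\eta s)^{2-d}a .
\end{equation}
For $\eta=0$ this is the Airy equation. We will use the notation
\[
g(z)=\frac{\sqrt{1+z}}{1+\tau z},\qquad K=s^{1/2}(1+\eta s)^{3/2-d},\qquad\varpi=e^{2\pi i/3}.
\]
The system has a \emph{rotation symmetry}: if $(a,b)$ is a solution for $\eta$, then $(a(\varpi s),\varpi b(\varpi s))$ is a solution for $\varpi\eta$. Finally, let
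\[
\kappa=\kappa_{n'}\kappa_{p'},\qquad \kappa_z^2=\sqrt{\frac2z}\,\frac{\Gamma(z/2+3/4)}{\Gamma(z/2+1/4)},\qquad\kappa_\infty=1.
\]

\begin{lemma}\label{lem:W}
For $\eta=h$ there is a real solution $F=(a,b)$ of \eqref{eq:system}, exponentially decaying and with $a>0$ near $+\infty$, such that
\begin{equation}\label{eq:W}
W=\frac{(1+\eta s)b^2-sa^2}{\Lambda}\quad(\beta=2),\qquad
W=\frac{b^2-s(1+\eta s)a^2}{\Lambda}+\frac{aJ}{2\sqrt\Lambda}\quad(\beta=1,4),
\end{equation}
where
\begin{equation}\label{eq:J}
J(s)=\nu\kappa-\int_s^\infty\frac{1+2\eta t}{\sqrt{\Lambda(t)}}\,a(t)\,dt=\kappa\big(\nu+\tfrac12(\Psi_{l-1}^\sharp+\Psi_{l+1}^\sharp)\big).
\end{equation}
\end{lemma}

\begin{proof}
With $c=c_{n'}$, the substitution $x=\mu+\sigma s$ gives $X_{n'}=2c(1+2hs)$ and $\partial=2c\sqrt h\,D$. For $\beta=2$ take
\[
a=\sqrt{c/2}\,h^{1/4}(\phi_{n-1}+\phi_n),\qquad b=\sqrt{c/2}\,h^{-1/4}(\phi_{n-1}-\phi_n).
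\]
Then \eqref{eq:ladder} is \eqref{eq:system}, and $W=a'b-ab'$, which is \eqref{eq:W}.

For $\beta=1,4$ take $a=(2c\sqrt h)^{1/2}\phi_l$ and $b=Da$. By \eqref{eq:ladder}, $\partial^2\phi_l=(\frac14X_{n'}^2-c^2)\phi_l$, which is \eqref{eq:system}. It also follows from \eqref{eq:ladder} that $(\sigma\Lambda\rho_{2,j})'=-2\sqrt h\,c_j\phi_j\phi_{j-1}$. By \eqref{eq:rec}, the average of this over $j=l,l+1$ is
\[
-(1+2hs)a^2=\big(b^2-s(1+hs)a^2\big)'.
\]
Integration from $+\infty$ identifies the first term of \eqref{eq:rho14}. For the second term, the relations $\gamma_{z-1/2}=2^{3/4}z^{-1/4}/\kappa_z$ and $\gamma_z\gamma_{z-1}=2\sqrt{2/z}$, together with \eqref{eq:rec}, give
\[
\sigma\psi_l^\sharp=\kappa\Lambda^{-1/2}a,\qquad\tfrac12(\psi_{l-1}^\sharp+\psi_{l+1}^\sharp)=\kappa^{-2}(1+2hs)\psi_l^\sharp.\qedhere
\]
\end{proof}

We write $a_0,b_0,J_0$ for the values at $s=0$. The next lemma contains all that we need to know about $F$.

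\begin{lemma}\label{lem:signs}
Let $\eta=h\le1/32$.
\begin{itemize}
\item[(a)] For $s\ge0$ we have $a>0>b$. For $32\le s_1\le s$ we have $\|F(s)\|\le Cs^2a(s_1)e^{-4(s-s_1)}$.
\item[(b)] There is a solution $F_+=(a_+,b_+)$ of \eqref{eq:system} with $\Im F_+(0)=-\pi F(0)$ and $ab_+-ba_+=1$, such that $\Im(b_+\overline{a_+})\ge0$ for $\Im s>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $[0,\infty)$ the product $ab$ is strictly increasing and tends to $0$. Hence $a>0>b$. The quotient $w=b/a$ satisfies $Dw=(1+hs)^{d-1}(K^2-w^2)$, and $K$ is increasing. If $|w|<K$ at some point, then $|w|/K$ decreases from there on. So $w'$ exceeds a positive multiple of $s/(1+hs)$, which contradicts $w<0$. Therefore $|w|\ge K$, that is,
\[
-a'/a\ge\sqrt s\,g(hs)\ge\sqrt{s/(1+hs)}.
\]
This is at least $4$ for $s\ge32$. The bound for $b$ follows by integrating \eqref{eq:system}.

(b) For $\Im x>0$ consider the functions of the second kind,
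\[
\phi_j^+(x)=\frac1{\sqrt{w_2(x)}}\int\frac{\sqrt{w_2(t)}\,\phi_j(t)}{x-t}\,dt .
\]
They satisfy \eqref{eq:ladder}. Indeed, when \eqref{eq:ladder} is written for $\sqrt{w_2}\phi_j$ and $\sqrt{w_2}\phi_{j-1}$, the only nonconstant coefficient is a factor $x$ in front of $\sqrt{w_2}\phi_j$. The Cauchy transform commutes with $\partial$, and it commutes with that factor because $\int\sqrt{w_2}\phi_j=0$. We have $\Im\phi_j^+(\mu+i0)=-\pi\phi_j(\mu)$, and the Christoffel--Darboux formula gives $c_j(\phi_j\phi_{j-1}^+-\phi_{j-1}\phi_j^+)=1$. So $F_+$, formed from the $\phi_j^+$ as $F$ is formed from the $\phi_j$, has the first two properties.

Put $\iota_j=c_j\Im(\phi_{j-1}^+\overline{\phi_j^+})$. By \eqref{eq:rec}, $\iota_j-\iota_{j+1}=|\phi_j^+|^2\Im x\ge0$. Bessel's inequality gives $\sum|\iota_j|/c_j<\infty$, while $\sum1/c_j=\infty$. Thus $\iota_j$ decreases to $0$, and $\iota_j\ge0$. Finally, $\Im(b_+\overline{a_+})$ equals $\iota_n$ for $\beta=2$ and $\frac12(\iota_l+\iota_{l+1})$ for $\beta=1,4$.
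\end{proof}

Put $w_0=b_0/a_0$, $w_+=b_+(0)/a_+(0)$ and $w_-=\overline{w_+}$. Part (b) gives $a_0a_+(0)=1/(w_+-w_0)$. Taking imaginary parts, we recover the normalization of $F$ from quotients alone:
\begin{equation}\label{eq:norm}
2\pi i\,a_0^2=\frac1{w_--w_0}-\frac1{w_+-w_0}.
\end{equation}

\subsection{Formal solutions}\label{sect:formal}
Write \eqref{eq:system} as $F'=\mathsf AF$, where $\mathsf A=\sum\mathsf A_j\eta^j$ has traceless coefficients over $\Q[s,\tau]$. There is a unique formal series $T=I+\sum_{j\ge1}T_j\eta^j$ with entries of $T_j$ in $\Q[s,\tau]$ such that
\[
T'=\mathsf AT-T\mathsf A_0,\qquad\det T=1.
\]
Indeed, order $j$ prescribes $T_j'-[\mathsf A_0,T_j]$. For the traceless part of $T_j$, elimination leaves an equation $f+2sf'-\frac12f'''=\text{polynomial}$ for the upper right entry $f$, and this has exactly one polynomial solution. The trace is found by integration. Since $\det T$ does not depend on $s$, the condition $\det T=1$ fixes the constant.

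Put $\hat F=(\hat a,\hat b)=T(\Ai,\Ai')^{\top}$. Give $s,\eta,\Ai,\Ai',\AI_0$ the weights $1,-1,0,-1,1$ modulo $3$. By uniqueness $T$ inherits the rotation symmetry, so $\hat a$ has weight $0$ and $\hat b$ has weight $-1$.

Gauss's integral for the digamma function gives, with the Euler numbers $E_{2j}$,
\begin{equation}\label{eq:kappa}
\log\kappa_z=\frac14\int_0^\infty e^{-2zt}\,\frac{1-\sech t}t\,dt\sim-\sum_{j\ge1}\frac{E_{2j}}{8j(2z)^{2j}}.
\end{equation}
The $j$-th term has modulus $\asymp(2j-1)!\,(\pi z)^{-2j}$. Since $\sech$ is a characteristic function, each remainder is bounded by the first omitted term. We have $1/n'+1/p'=4(2-\tau)h^{3/2}$ and $1/(n'p')=4\tau^2h^3$, so $\kappa$ has an expansion $\hat\kappa\in\Q[\tau][[\eta^3]]$, to be taken at $\eta=h$.

Inserting $\hat F$ and $\hat\kappa$ into the first expression in \eqref{eq:J} and into \eqref{eq:W} defines formal series $\hat J$ and $\hat W=\sum_j\omega_{\beta,j}\eta^j$. We take this as the definition of $\omega_{\beta,j}$, and hence of $R_m$, for all orders. By Theorem~\ref{thm:edge} and the uniqueness of asymptotic expansions, it agrees with that of \cite{B2}.

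\section{Holomorphic Approximation in the Expansion Parameter}\label{sect:approx}

\subsection{Actions}
Let $A=A(\tau)$ be positive and continuous on $[0,1]$. We say that a quantity $u=u(n,p)$ \emph{has action $A$} if the following holds for each small $\eps>0$, with $A'=A-\eps$. There are constants $r_0,C>0$ and, for each $\tau$, functions $u_r$ ($0<r\le r_0$) holomorphic in $|\eta|\le r$, such that
\begin{equation}\label{eq:action}
\begin{gathered}
|u_r|\le C,\qquad|u_r(\eta)-u_{r'}(\eta)|\le Ce^{-A'r^{-3/2}}\quad(|\eta|\le r'\le r),\\
|u-u_h(h)|\le Ce^{-A'h^{-3/2}}\quad(h\le r_0).
\end{gathered}
\end{equation}
By Cauchy's estimate, the Taylor coefficients of $u_r$ converge as $r\to0$. They define a formal series $\hat u$. Comparison with $u_{\sqrt r}$ shows that $u_r\to\hat u(0)$ uniformly. Consequently, a function of several quantities of action $A$ has action $A$ if it is holomorphic near their constant terms: one applies it to the $u_r$.

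We write $[f]_m$ for the Taylor polynomial of degree $m$ of $f$, evaluated at $\eta=h$.

\begin{lemma}\label{lem:rem}
Let $u$ have action $A$, and take the functions $u_r$ that belong to $\eps/2$. Let $h\le r_1\le r_0$, let $\Phi$ be holomorphic in $|\eta|\le r_1$, and put $B(r)=\max_{|\eta|\le r}|\Phi|$ and $f=u_{r_1}\Phi$. Then
\begin{align*}
\big|u\Phi(h)-[\hat u\Phi]_m-(f(h)-[f]_m)\big|&\le Ck\sup_{r\le r_1}B(r)(h/r)^ke^{-(A-\eps)r^{-3/2}},\\
|f(h)-[f]_m|&\le CkB(r_1)(h/r_1)^k .
\end{align*}
\end{lemma}

\begin{proof}
Let $\Delta$ be holomorphic and bounded by $1$ in $|\eta|\le r$. If $r\le h$, Cauchy's estimate gives $|[\Delta]_m|\le k(h/r)^k$. If $r\ge h$, Cauchy's estimate and the Schwarz lemma give $|\Delta(h)-[\Delta]_m|\le(k+1)(h/r)^k$. This proves the second claim.

Choose $r_1>r_2>\cdots$, including $h$, such that the numbers $r_i^{-3/2}$ have gaps at most $1$ and at most three of them lie in any unit interval. Put $\Delta_i=(u_{r_i}-u_{r_{i-1}})\Phi$ for $i\ge2$. The expression in the first claim equals
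\[
(u-u_h(h))\Phi(h)+\sum_{r_i\ge h}\big(\Delta_i(h)-[\Delta_i]_m\big)-\sum_{r_i<h}[\Delta_i]_m .
\]
Now use \eqref{eq:action} and the two bounds above. The spare factors $e^{-\eps r_i^{-3/2}/2}$ are summable.
\end{proof}

Put
\[
\cE_k(A)=\sup_{r>0}r^{-k}e^{-Ar^{-3/2}}=\Big(\frac{2k}{3eA}\Big)^{2k/3}.
\]
If $\Phi$ is bounded on a fixed disc, the lemma gives
\begin{equation}\label{eq:gevrey}
|u\Phi(h)-[\hat u\Phi]_m|\le Ch^k\cE_k(A-\eps),
\end{equation}
since the factor $k$ is absorbed by a change of $\eps$. Every $\tau\in[0,1]$ occurs for every $n$. So $\hat u$ is the asymptotic series of $u$ at fixed $\tau$, and it does not depend on the choice of the $u_r$.

We say that a \emph{formal series} has action $A$ if its $j$-th coefficient is $O(\cE_j(A'))$ for every $A'<A$. By the same telescoping, this follows from the first line of \eqref{eq:action}. Conversely, given such a series, let $u_r$ be its truncation to the indices $j\le\frac32A'r^{-3/2}$. For these indices $\cE_j(A')r^j\le e^{-2j/3}$, so the first line of \eqref{eq:action} holds. Thus formal series of action $A$ are also closed under holomorphic operations.

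The relevant action is
\[
A_\tau=\int_0^1\frac{\sqrt{t(1-t)}}{1-\tau t}\,dt=\frac{\pi}{2(1+\sqrt{1-\tau})^2}.
\]
It satisfies $A_\tau\ge A_0=\pi/8$, $A_\tau h^{-3/2}=\pi N$ and $A_0h^{-3/2}=\pi M$. Truncating \eqref{eq:kappa} as just described shows that $\log\kappa$, and hence $\kappa$, has action $A_\tau$.

\subsection{The data at the edge and the right tail}

\begin{proposition}\label{prop:data}
The numbers $a_0,b_0$ have action $2A_\tau$, and $J_0$ has action $A_\tau$. Uniformly in $s\ge0$, the quantity $e^{2s}W(s)$ has action $dA_0$. The corresponding formal series are those of Section~\ref{sect:formal}.
\end{proposition}

\begin{proof}
We use the two substitutions $s=y(\eta t)/\eta$ and the notation of Lemma~\ref{lem:rec}. For $L=\zeta_1/r$, let $F_r(t,\eta)=(a_r,b_r)$ be the solution with $v(L)=0$ and $a_r(0)=1$, continued by zero for $t>L$. It is holomorphic in $|\eta|\le r$. If $|\eta|\le r'\le r$, both $F_r$ and $F_{r'}$ are recessive at $L$. For $\eta=r=h$ so is $F/a_0$, because $a>0>b$ implies $|v|<1$. Its tail beyond $t=L$ is controlled by Lemma~\ref{lem:signs}(a). Hence \eqref{eq:recbounds} applies to both kinds of differences in \eqref{eq:action}.

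\emph{Step 1: the edge.} Take the Langer substitution, for which $\Xi(L)=(1-\eps)^{3/2}A_\tau r^{-3/2}$. The functions $b_r(0,\eta)$ show that $w_0$ has action $2A_\tau$. The functions
\[
\int_0^L\frac{(1+2y)\,y'}{\sqrt{1+\tau y}}(\eta t)\;a_r(t,\eta)\,dt
\]
show that $(\nu\kappa-J_0)/a_0$ has action $A_\tau$.

Next, $(a_+(\varpi s),\varpi b_+(\varpi s))$ solves \eqref{eq:system} for $\eta=\varpi h$. At $L=\zeta_1/h$ it has
\[
v=\frac{Ka_+-b_+}{Ka_++b_+},
\]
where the right side is taken with $\eta=h$ and principal values at $s=y(\varpi\zeta_1)/h$. By Lemma~\ref{lem:langer}, $y(\varpi\zeta_1)$ ranges over a compact subset of the upper half-plane. So $\arg K=\frac12(\arg y\pm\arg(1+y))$ ranges over a compact subset of $(0,\pi)$. Lemma~\ref{lem:signs}(b) now gives $|v|\le1+2|K|/\Im K\le C$. The rotated solution is therefore recessive, and $w_\pm$ have action $2A_\tau$, with the functions $\varpi^{\mp1}b_r(0,\varpi^{\pm1}\eta)$.

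The constant terms of $w_0,w_\pm$ are distinct, and \eqref{eq:norm} gives the constant term $\Ai(0)^2$ for $a_0^2$. Thus $a_0$ and $b_0$ have action $2A_\tau$, and $J_0$ has action $A_\tau$.

\emph{Step 2: the right tail.} Take the identical substitution $t=s$, for which $L=(1-\eps)/r$ and $\Xi(s)\ge A_0s^{3/2}$. Define $W_r$ by replacing, in \eqref{eq:W} and \eqref{eq:J}, the function $F/a_0$ by $F_r$ and the numbers $a_0,\kappa$ by their approximations. By \eqref{eq:recbounds},
\[
|W_r(s)|\le C(1+s)^Ce^{-dA_0s^{3/2}}.
\]
For $s\le L$, exchanging $F_r$ for another recessive solution changes the terms quadratic in $F_r(s)$ by $O(L^Ce^{-2\Xi(L)})$ and the term $aJ$ by $O(L^Ce^{-\Xi(L)})$. For $s>L$ we have $W_r=0$, and we use the last display for $W_{r'}$ and Lemma~\ref{lem:signs}(a) for $W$. The weight $e^{2s}$ costs a factor $e^{O(L)}$, which is absorbed by $\eps$. This proves \eqref{eq:action} for $e^{2s}W(s)$.

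\emph{Step 3: the formal series.} Keep $t=s$. By \eqref{eq:recbounds}, Cauchy's estimate and telescoping over $L=s,s+1,\dots$, each Taylor coefficient of $F_r(s,\cdot)$ is $O(e^{-s})$ uniformly in $r$, and it converges as $r\to0$. The limit is a formal solution of \eqref{eq:system}. So it is a $\C[[\eta]]$-linear combination of $\hat F$ and $T(\Bi,\Bi')^\top$, and the decay forces it to be $\hat F/\hat a(0)$.

Now $\Bi(s)\mp i\Ai(s)$ is a multiple of $\Ai(\varpi^{\mp1}s)$. By the rotation symmetry of $T$, the series $\hat w_\pm$ are therefore the quotients at $s=0$ of the formal solutions $\hat F_\pm=\pi T(\Bi,\Bi')^\top\mp\pi i\hat F$. Since $\det T=1$, both have Wronskian $1$ with $\hat F$. So \eqref{eq:norm} holds for the formal solutions as well, and the series of $a_0$ is $\hat a(0)$. The remaining series follow by dominated convergence.
\end{proof}

\begin{corollary}\label{cor:form}
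We have $\hat J=\hat\kappa\AI_\nu+\mathfrak P\Ai+\mathfrak Q\Ai'$, where $\mathfrak P,\mathfrak Q\in\Q[s,\tau][[\eta]]$ do not depend on $\nu$ and have weights $1$ and $2$. In particular, \eqref{eq:form} holds for all $j$.
\end{corollary}

\begin{proof}
Integration by parts with the Airy equation respects the weights. It gives $\hat J=\nu\hat\kappa+\hat u\AI_0+\mathfrak P\Ai+\mathfrak Q\Ai'$ with $\hat u$ independent of $s$. By \cite[Theorems B.1 and B.2]{B2}, at fixed $\tau$ the functions $\Psi^\sharp_{l\pm1}$ expand to every order as $\AI_0$ plus polynomial combinations of $\Ai$ and $\Ai'$. Re-expansion in our variable $s$ preserves this form. The functions $\Ai,\Ai',\AI_0$ are linearly independent over $\C(s)$ (see \cite[\S1.5]{B2}), so \eqref{eq:J} yields $\hat u=\hat\kappa$.
\end{proof}

\section{The Range of Validity of the Expansions}\label{sect:range}

Express $F$ through the fundamental matrix of \eqref{eq:system} normalized at $s=0$, and write $J=J_0+\int_0^sJ'$. Then \eqref{eq:W} becomes
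\begin{equation}\label{eq:split}
W(s)=a_0^2\Phi_1+a_0b_0\Phi_2+b_0^2\Phi_3+a_0J_0\Phi_4+b_0J_0\Phi_5\,\Big|_{\eta=h}.
\end{equation}
The functions $\Phi_i(s,\eta)$ are holomorphic for $\tau|\eta s|<1$, and $\Phi_4=\Phi_5=0$ if $\beta=2$. The same identity holds for the formal series. It also continues $W$ and $R_m$ to complex $s$.

\subsection{Remainder estimates for all orders}

\begin{theorem}\label{thm:edge}
Let $0<\eps<1$ and $s_0>0$. There are $C$ and $n_0$ such that \eqref{eq:introedge} holds for all $n\ge n_0$, all $p$ and all $m\ge0$. For $|s|\le s_0$ it holds with $N$ in place of $M$.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:data}. Apply \eqref{eq:gevrey} to $e^{2s}W(s)$ if $s\ge0$, and to each term of \eqref{eq:split} if $|s|\le s_0$.
\end{proof}

Away from the edge, the size of the $\Phi_i$ is governed by
\begin{equation}\label{eq:G}
G(s,r)=\max_{|\eta|\le r}\int_0^1\big|\Re\big(s^{3/2}g(\eta st)\big)\big|\sqrt t\,dt,
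\end{equation}
which does not depend on the branches of the roots.

\begin{proposition}\label{prop:master}
For $0<\eps<1$ there are $C,r_0>0$ with the following property. Let $s\in\C$ and $0<\lambda_1\le1$, and suppose that $r_1=h/\lambda_1$ satisfies $r_1\le r_0$, $r_1|s|\le4$ and $\tau r_1|s|\le\frac34$. Then, for all $m\ge0$,
\[
|R_m(s)|\le Ck(1+|s|)^C\Big(\lambda_1^ke^{2G(s,h/\lambda_1)}+\max_{j=1,2}\,\sup_{\lambda\ge\lambda_1}\lambda^ke^{j\left(G(s,h/\lambda)-(\pi-\eps)N\lambda^{3/2}\right)}\Big).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:growth}, $|\Phi_i(s,\eta)|\le C(1+|s|)^Ce^{jG(s,r)}$ for $|\eta|\le r\le r_1$. Here $j=2$ for $i\le3$ and $j=1$ for $i=4,5$. By Proposition~\ref{prop:data}, the coefficient of $\Phi_i$ in \eqref{eq:split} has action $jA_\tau$ with the same $j$. Apply Lemma~\ref{lem:rem} and put $r=h/\lambda$.
\end{proof}

\subsection{Orders proportional to the dimension}

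\begin{theorem}\label{thm:global}
There are absolute constants $\delta,C,n_0>0$ such that, for $\beta=1,2,4$, all $n\ge n_0$, all $p$ and $m=\lfloor10M\rfloor$,
\[
|R_m(s)|\le Ce^{-M/2}\min(1,e^{-2s})\qquad\text{for all}\quad s\ge-\frac{1+\delta}{(1+\tau)h}.
\]
This range contains the entire spectrum if $\tau\le\delta$, in particular for the Gaussian ensembles.
\end{theorem}

\begin{proof}
For $s\ge0$ the claim follows from Theorem~\ref{thm:edge}, because $\frac{20}3\log\frac{20}{3\pi e}<-1.6$.

For $s<0$ we first estimate $G$. With $w=\sqrt{1+z}$ we have
\[
\Im g(z)=\frac{(1-\tau-\tau|w|^2)\Im w}{|1-\tau+\tau w^2|^2},\qquad|z|^2=(|w|^2-1)^2+4(\Im w)^2.
\]
Hence $|\Im g(z)|\le|z|/(2|1+\tau z|)$, and
\[
G(s,r)\le\frac{r|s|^{5/2}}{5(1-\tau r|s|)}\qquad(s<0,\ \tau r|s|<1).
\]
Put $Y=1/(1+\tau)\in[\frac12,1]$, and consider first $\delta=\eps=0$. Since $h^{-3/2}=8M$, we get for $-Y/h\le s\le0$
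\[
G(s,h/\lambda)\le M\mathcal G(\lambda),\qquad\mathcal G(\lambda)=\frac{8Y^{5/2}}{5(\lambda-1+Y)}.
\]
Choose $\lambda_1=1-\frac35Y\in[0.4,0.7]$. Then $r_1|s|\le\frac52$ and $\tau r_1|s|\le\frac57$. Put
\[
f_0=10\log\lambda+2\mathcal G,\qquad f_j=10\log\lambda+j(\mathcal G-\pi\lambda^{3/2})\quad(j=1,2).
\]
As $N\ge M$ and $k=10M+O(1)$, the exponents in Proposition~\ref{prop:master}, divided by $M$, are controlled by $f_0(\lambda_1)$ and by $f_1,f_2$ on $[\lambda_1,\infty)$. We show that all of these are below $-0.55$.

(i) The value $f_0(\lambda_1)=10\log(1-\frac35Y)+8Y^{3/2}$ decreases in $Y$, because $Y(1-\frac35Y)^2\le\frac{20}{81}<\frac14$. At $Y=\frac12$ it is below $-0.73$.

(ii) For $\lambda\ge0.7$ the function $\mathcal G$ increases in $Y$, so we may take $\mathcal G=8/(5\lambda)$. Then
\[
\lambda\,\frac{df_j}{d\lambda}=10-j\Big(\frac8{5\lambda}+\frac{3\pi}2\lambda^{3/2}\Big).
\]
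The bracket is increasing, exceeds $5$ at $\lambda=0.7$, and passes $10$ between $1.53$ and $1.54$. Hence $f_2\le f_2(0.7)<-2$ and
\[
f_1\le10\log1.54+\frac8{5\cdot1.53}-\pi\,1.53^{3/2}<-0.58 .
\]

(iii) The function $f_0$ is convex in $\log\lambda$. On $[\lambda_1,0.7]$ it is therefore at most $\max(f_0(\lambda_1),f_0(0.7))<1.01$. On this interval $f_2<1.01-2\pi\,0.4^{3/2}<-0.57$ and $f_1=5\log\lambda+\frac12f_2<-1$.

Passing to small $\delta,\eps>0$ preserves the hypotheses of Proposition~\ref{prop:master} and changes these functions by $O(\delta+\eps\lambda^{3/2})$, uniformly in $Y$. Since $f_1,f_2\le-\lambda^{3/2}$ for large $\lambda$, the exponents stay below $-0.52M$ for large $n$. The prefactor is a power of $M$.
\end{proof}

\begin{remark}\label{rem:laguerre}
The entire spectrum cannot be covered for all $p$. For the LOE with $p=n$, the density is unbounded at the left end of the spectrum, whereas every partial sum is an entire function of $s$. We do not know the largest admissible range for a given $\tau>0$.
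\end{remark}

\subsection{The threshold for smaller orders}

\begin{theorem}\label{thm:threshold}
Let $\beta=1,2,4$ and $n\to\infty$. Let $m/\log n\to\infty$ and $m/n\to0$, and let $\tau$ be bounded away from $\frac12$. Then \eqref{eq:introthreshold} holds for each fixed $0<\varrho<e^{2/5}$.
\end{theorem}

\begin{proof}
We have $S\to\infty$, $hS\to0$ and $\log S=o(m)$. Put
\[
\mathcal S=\{\tfrac12\varrho S\le|s|\le\varrho S,\ \tfrac\pi2\le\arg s\le\pi\},\qquad\alpha(s)=\frac{2(2\tau-1)hs^{5/2}}{5m}.
\]
On $\mathcal S$ we have $\Re s^{3/2}\le0$ and $|\alpha(s)|=e^{-1}|s/S|^{5/2}<1$.

\emph{Step 1: the upper bound.} Since $g(z)=1+\frac12(1-2\tau)z+O(z^2)$,
\[
2G(s,h/\lambda)\le-\tfrac43\Re s^{3/2}+m|\alpha(s)|/\lambda+o(m)
\]
for $s\in\mathcal S$ and $\lambda$ bounded away from zero. Take $\lambda_1=|\alpha(s)|$ in Proposition~\ref{prop:master}. Because $m=o(n)$, the second term there is $|e^{-\frac43s^{3/2}}|\,O(e^{-n/C})$, which is negligible. Hence
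\begin{equation}\label{eq:upper}
H(s):=\frac1m\log\big|R_m(s)e^{\frac43s^{3/2}}\big|-\frac52\log|s/S|\le o(1)\qquad(s\in\mathcal S).
\end{equation}
On the negative axis $G$ increases with $|s|$, so the bound for $|R_m(-\varrho S)|$ holds on all of $[-\varrho S,0]$. For $s\ge0$, Theorem~\ref{thm:edge} gives $|R_m|^{1/m}\to0$ uniformly. This proves the upper bound in \eqref{eq:introthreshold}.

We will show that $H(s_*)=o(1)$ at the interior point $s_*=\frac34\varrho S\varpi$ of $\mathcal S$. This suffices for the lower bound. Indeed, $H$ is subharmonic, and the boundary interval $[-\varrho S,-(1-\eps)\varrho S]$ has a fixed positive harmonic measure seen from $s_*$. By \eqref{eq:upper} and the two-constants theorem, the maximum of $H$ on that interval is then $o(1)$, for every small $\eps>0$.

\emph{Step 2: asymptotics at $s_*$.} Write $\alpha=\alpha(s_*)$ and $r_1=2h/|\alpha|$. For $|\eta|\le r_1$, define $\tilde W(s,\eta)$ by replacing $a_0,b_0,J_0$ in \eqref{eq:split} with their approximations of radius $r_1$. In this step, $a,b,J$ denote the solutions with these initial data, and all estimates are uniform in $\eta$.

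The data tend to those of the Airy function. Along $s=\varpi t$, equation \eqref{eq:v} reads
\[
\frac{dv}{dt}=-2(1+o(1))\sqrt t\,v+O(1/t)(1-v^2).
\]
For the Airy function $v\to0$ on this ray, so $|v|<1$ at a fixed large $t$. From there on the unit disc is invariant, and variation of constants gives $v=O(t^{-3/2})$. Thus
\begin{equation}\label{eq:loga}
a'/a=-\sqrt s\,g(\eta s)+O(1/|s|)
\end{equation}
from a fixed point of the ray up to $s_*$. In particular $b$ and $J$ are $O(n^C|a|)$.

Near $s_*$, the function $|a|$ grows faster than any power of $n$ over a unit length. This yields the following rule. Let $j\ge1$, and suppose that $X=O(n^C|a|^j)$ and $X'\sim cs^\gamma a^j$ on a final piece of $[0,s_*]$ of fixed length. Then $X\sim-(c/j)s^{\gamma-1/2}a^j$ on a final piece that is shorter by one.

For $\beta=2$ we have $(\Lambda\tilde W)'=\eta b^2-a^2\sim-a^2$, so $\tilde W\sim\frac12s^{-1/2}a^2$. For $\beta=1,4$ put
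\[
P=s(1+\eta s),\quad\chi=\Lambda^{1/2}P',\quad U=\Lambda^{-1/2}(b^2-Pa^2),\quad V=\Lambda^{1/2}\tilde W=U+\tfrac12aJ.
\]
From $(\Lambda^{1/2}U)'=-P'a^2$ we get $U\sim\frac12s^{-1/2}a^2$. Using $DU=-\frac12\tau\eta U-\chi a^2$ and $DJ=\chi a$, we compute
\begin{align*}
Z&:=(D^2-P)V=(\tfrac14\tau^2\eta^2-P)U+\tfrac12(\tau\eta\chi-D\chi)a^2-\tfrac12\chi ab,\\
DZ&=-\tfrac32U+O(\eta s)U+O(\eta)ab+O(\eta^2)a^2\sim-\tfrac34s^{-1/2}a^2.
\end{align*}
Moreover $D(a^2D(V/a))=aZ$. Three applications of the rule give in turn
\[
Z\sim\tfrac38s^{-1}a^2,\qquad a^2D(V/a)\sim-\tfrac18s^{-3/2}a^3,\qquad V\sim\tfrac18s^{-2}a^2 .
\]
For all three values of $\beta$, integrating \eqref{eq:loga} now shows that
\[
\tilde W(s_*,hz)=e^{-\frac43s_*^{3/2}}e^{m\varphi(z)},\qquad\varphi(z)=\alpha z+o(1)\quad(|z|\le2/|\alpha|),
\]
with $\varphi$ holomorphic.

\emph{Step 3: the saddle point.} By the first estimate of Lemma~\ref{lem:rem},
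\[
R_m(s_*)e^{\frac43s_*^{3/2}}=\frac1{2\pi i}\oint\frac{e^{m\varphi(z)}\,dz}{z^{m+1}(z-1)}+O(e^{-n/C}),
\]
where the contour encloses $0$ and $1$. The equation $z\varphi'(z)=1$ has a root $z_*=1/\alpha+o(1)$, which stays outside the unit disc and away from it. On the circle $z=z_*e^{i\vartheta}$, the phase $\varphi(z)-i\vartheta$ is stationary at $\vartheta=0$, and it converges with all derivatives to $e^{i\vartheta}-i\vartheta$. By Laplace's method the integral has modulus $\asymp m^{-1/2}|e^{\varphi(z_*)}/z_*|^m=(e|\alpha|)^me^{o(m)}$. This says that $H(s_*)=o(1)$.
\end{proof}

\section{Divergence of the Expansions}\label{sect:div}

The next theorem shows that the constant $d\pi$ in Theorem~\ref{thm:edge} cannot be increased.

\begin{theorem}
Let $\beta=1,4$ and $0\le\tau\le1$, or let $\beta=2$ and $\tau=0$. Then, for each $s_0>0$,
\[
\limsup_{j\to\infty}\,j^{-2/3}\max_{|s|\le s_0}|\omega_{\beta,j}(s;\tau)|^{1/j}=\Big(\frac2{3e\,dA_\tau}\Big)^{2/3}.
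\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:edge} as $n\to\infty$. If it were strict, $\hat W(s)$ would have an action $A>dA_\tau$ for $|s|\le s_0$.

Let $\beta=1,4$. We may assume $A\le2A_\tau$. Then $\hat J(0)=2(\hat W(0)-\hat b(0)^2)/\hat a(0)$ has action $A$. By the weights in Corollary~\ref{cor:form}, its terms with exponent divisible by $3$ form the series $(\nu-\frac13)\hat\kappa$. So $\log\hat\kappa$ has action $A$, contradicting the size of the terms in \eqref{eq:kappa}.

Let $\beta=2$ and $\tau=0$. Here we use a Herglotz argument of the kind known from the anharmonic oscillator \cite{Sim}. The functions $\Phi_1,\Phi_2,\Phi_3$ are linearly independent at $\eta=0$. Evaluating \eqref{eq:split} at three suitable points therefore shows that $z=-\hat a/\hat b$ has action $A>\pi/4$ at $s=0$. Write $z=-\Ai/\Ai'-\sum_{j\ge1}z_j(-\eta)^j$. The $z_j$ grow at most polynomially, so the equation $z'=sz^2-1-\eta s$ gives
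\[
z_j(s)=\frac1{\Ai'(s)^2}\int_s^\infty t\Ai'(t)^2\Big(\delta_{j1}+\sum_{0<i<j}z_i(t)z_{j-i}(t)\Big)dt .
\]
Now let $(a,b)$ be the solution of \eqref{eq:system} that equals $(\Ai,\Ai')$ at $s=L$, and put $z^L=-a/b$. Its coefficients obey the same recursion with upper limit $L$. Hence $0\le z_j^L(0)\le z_j(0)$.

From $\Im(a\bar b)'=s|b|^2\Im\eta$ we see that the meromorphic function $\eta\mapsto z^L(0)$ maps the upper half-plane into itself. Its poles $\eta_i$ are real, with residues $-e_i$, where $e_i=a(0)^2/\int_0^Lsb^2\,ds$. The Herglotz representation gives $z_j^L(0)=\sum_ie_i|\eta_i|^{-j-1}$ for odd $j\ge3$.

For $\eta=0$ the function $b$ has no zero in $[0,L]$. For $\eta=-3/L$ and large $L$ it has one, by Sturm comparison on $[2L/3,L]$. Its zeros in $(0,L)$ are simple and $b(L)\neq0$, so a zero can enter only through $s=0$. Thus there is a pole $\eta_i=-r$ with $0<r\le3/L$. At this pole the integral in \eqref{eq:G} is at most $\frac\pi8r^{-3/2}$ for $0\le s\le L$, and Lemma~\ref{lem:growth} gives $e_i\ge r^Ce^{-\frac\pi4r^{-3/2}}$. For the odd $j$ nearest to $\frac{3\pi}8r^{-3/2}$ we obtain $z_j(0)\ge j^{-C}\cE_j(\pi/4)$. As $L\to\infty$, this contradicts $A>\pi/4$.
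\end{proof}

\appendix

\section{The Langer Variable}

Define $y(\zeta)=\zeta+O(\zeta^2)$ near the origin by
\[
\tfrac23\zeta^{3/2}=\xi(y):=\int_0^y\frac{\sqrt{t(1+t)}}{1+\tau t}\,dt .
\]

\begin{lemma}\label{lem:langer}
The function $y$ continues holomorphically to the disc $\frac23|\zeta|^{3/2}<A_\tau$, and it is jointly continuous in $\zeta$ and $\tau\in[0,1]$. On this disc $y/\zeta$, $y'$, $1+y$ and $1+\tau y$ have no zeros. Moreover, $y>0$ for $\zeta>0$, and $\Im y>0$ for $\arg\zeta=2\pi/3$.
\end{lemma}

\begin{proof}
By conjugation it suffices to continue $y$ along the rays $\arg\zeta=\vartheta\in[0,\pi]$. We use
\[
\frac{dy}{d\xi}=\frac{1+\tau y}{\sqrt{y(1+y)}}.
\]
The right side is bounded near infinity, and $y=-1/\tau$ is an equilibrium if $0<\tau<1$. So the continuation can stop only if $y$ approaches $0$ or $-1$. The Riemann surface of $\sqrt{y(1+y)}$ is a sphere, on which $d\xi$ has real residues. Hence $\Re\xi$ is single-valued there, and it vanishes at $y=0$ and $y=-1$. As $\arg\xi=3\vartheta/2$, only the rays $\vartheta=\pi/3$ and $\vartheta=\pi$ can be obstructed.

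For $\vartheta=\pi$, the point $y$ runs through $(-1,0)$ and reaches $-1$ exactly at $|\xi|=A_\tau$. For $0<\vartheta\le2\pi/3$, it starts into the upper half-plane, with $0<\arg\xi\le\pi$. The boundary values of $\xi$ from that half-plane are nonnegative for $y\ge0$ and have negative imaginary part for $y<0$; note that the residue at $-1/\tau$ is negative. So $y$ cannot return to the real axis. The remaining claims follow from the differential equation and from continuous dependence on parameters.
\end{proof}

\section{Liouville--Green Estimates}

For a solution $F=(a,b)$ of \eqref{eq:system} put $v_\pm=Ka\pm b$ and $v=v_+/v_-$. Then
\begin{equation}\label{eq:v}
v_\pm'=\pm\sqrt s\,g(\eta s)v_\pm+\frac{K'}{2K}(v_++v_-),\qquad v'=2\sqrt s\,g(\eta s)v+\frac{K'}{2K}(1-v^2).
\end{equation}

\begin{lemma}\label{lem:growth}
Let $|\eta s|\le4$ and $\tau|\eta s|\le\frac34$, and let $I$ be the integral in \eqref{eq:G}. Then every solution satisfies $\|F(s)\|\le C(1+|s|)^Ce^{I}\|F(0)\|$.
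\end{lemma}

\begin{proof}
Integrate along the segment $[0,s]$, on which the coefficients of \eqref{eq:system} are $O(1+|s|)$. The parts within distance $1/(1+|s|)$ of $0$ or $-1/\eta$ thus contribute a bounded factor. At most two intervals remain. On these, $|K|^{\pm1}\le C(1+|s|)^C$ and $\int|K'/K|\le C\log(2+|s|)$. Apply Gronwall's inequality there to $\max|v_\pm|$, using \eqref{eq:v}.
\end{proof}

Now substitute $s=y(\eta t)/\eta$, where $t\ge0$ and $|\eta t|\le\zeta_1$. For fixed $0<\eps<1$ we consider two cases:
\begin{itemize}
\item the \emph{Langer substitution}, with $y$ from Lemma~\ref{lem:langer} and $\zeta_1=(1-\eps)(\frac32A_\tau)^{2/3}$;
\item the \emph{identical substitution}, with $y(\zeta)=\zeta$ and $\zeta_1=1-\eps$.
\end{itemize}
Equations \eqref{eq:v} keep their form in the variable $t$, with $g$ replaced by $\tilde g=1$ in the first case and $\tilde g=g$ in the second. In both cases $K/\sqrt t$ is a zero-free holomorphic function of $\eta t$. So $K^{-1}dK/dt=O(1/t)$, uniformly in $\tau$.

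We have $\Re g(\zeta)\ge\sqrt{1-|\zeta|}$ for $|\zeta|<1$. Indeed, both numbers $(1+\zeta)^{\pm1/2}$ lie in the convex set $\{w:\Re(1/w)\ge\sqrt{1-|\zeta|}\}$, and $1/g(\zeta)$ is a convex combination of them. Therefore
\[
\Xi(t):=\int_0^t\Re\tilde g(\eta u)\sqrt u\,du
\]
equals $\frac23t^{3/2}$ in the first case, and is at least $\int_0^t\sqrt{u(1-u/t)}\,du=A_0t^{3/2}$ in the second.

Fix $B\ge1$. For $|\eta|L\le\zeta_1$, call a nonzero solution \emph{recessive at $L$} if $|v|\le B$ at $t=L$.

\begin{lemma}\label{lem:rec}
There is $t_0$ such that a solution recessive at $L\ge t_0$ is recessive at each point of $[t_0,L]$. As $L\to\infty$, its quotient $b(0)/a(0)$ tends to $\Ai'(0)/\Ai(0)$ uniformly. For large $L$, any two such solutions $F,\tilde F$ with first component $1$ at $t=0$ satisfy
\begin{equation}\label{eq:recbounds}
\|F(t)\|\le C(1+t)^Ce^{-\Xi(t)},\qquad\|F(t)-\tilde F(t)\|\le CL^Ce^{\Xi(t)-2\Xi(L)}\qquad(0\le t\le L).
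\end{equation}
\end{lemma}

\begin{proof}
For a large fixed $t_0$ and $t\ge t_0$, equation \eqref{eq:v} gives $d|v|/dt>0$ whenever $|v|=B$. So the disc $|v|\le B$ is invariant as $t$ decreases. The difference of two solutions $v,\tilde v$ in this disc has logarithmic derivative $2\tilde g\sqrt t+O(1/t)$. Hence
\begin{equation}\label{eq:contract}
|v(t_0)-\tilde v(t_0)|\le CL^Ce^{-2\Xi(L)}.
\end{equation}
Use this with a large fixed $L_1$ in place of $L$, to compare $v$ with the solution that vanishes at $L_1$. That solution depends continuously on $\eta$, and $\eta\to0$ as $L\to\infty$. At $\eta=0$ it is close to the one given by $(\Ai,\Ai')$, again by \eqref{eq:contract}. Since $L_1$ is arbitrary, $v(t_0)$ tends to its Airy value, and so does $b(0)/a(0)$.

The first bound in \eqref{eq:recbounds} follows because $v_-$ has logarithmic derivative $-\tilde g\sqrt t+O(1/t)$ and $|v_+|\le B|v_-|$. The M\"obius map $v(t_0)\mapsto b(0)/a(0)$ is uniformly Lipschitz near the Airy value. So \eqref{eq:contract} gives the second bound at $t=0$. Finally, by \eqref{eq:v} every solution grows on $[0,t]$ by a factor of at most $C(1+t)^Ce^{\Xi(t)}$. Apply this to $F-\tilde F$.
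\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} F.~Bornemann, \emph{Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge}, arXiv:2403.07628.

\bibitem{B2} F.~Bornemann, \emph{Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge II: Level densities}, arXiv:2503.12644.

\bibitem{B3} F.~Bornemann, \emph{Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge III: Generating functions}, arXiv:2506.18673.

\bibitem{DGS} T.~M. Dunster, A.~Gil, J.~Segura, \emph{Sharp error bounds for turning point expansions}, arXiv:2009.04666.

\bibitem{F} P.~J. Forrester, \emph{The spectrum edge of random matrix ensembles}, Nuclear Phys. B \textbf{402} (1993), 709--728.

\bibitem{FFG} P.~J. Forrester, N.~E. Frankel, T.~M. Garoni, \emph{Asymptotic form of the density profile for Gaussian and Laguerre random matrix ensembles with orthogonal and symplectic symmetry}, arXiv:math-ph/0508031.

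\bibitem{FNH} P.~J. Forrester, T.~Nagao, G.~Honner, \emph{Correlations for the orthogonal-unitary and symplectic-unitary transitions at the hard and soft edges}, Nuclear Phys. B \textbf{553} (1999), 601--643.

\bibitem{FRS} P.~J. Forrester, A.~A. Rahman, B.-J. Shen, \emph{Edge density expansions for the classical Gaussian and Laguerre ensembles}, arXiv:2603.22974.

\bibitem{GFF} T.~M. Garoni, P.~J. Forrester, N.~E. Frankel, \emph{Asymptotic corrections to the eigenvalue density of the GUE and LUE}, arXiv:math-ph/0504053.

\bibitem{LMZ} J.~Liu, Q.~Mao, L.~Zhang, \emph{Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles}, arXiv:2609.39169.

\bibitem{Ne} G.~Nemes, \emph{The resurgence properties of the Hankel and Bessel functions of nearly equal order and argument}, arXiv:1407.5299.

\bibitem{O} F.~W.~J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

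\bibitem{Si} Y.~Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.

\bibitem{Sim} B.~Simon, \emph{Coupling constant analyticity for the anharmonic oscillator}, Ann. Physics \textbf{58} (1970), 76--136.

\bibitem{Sz} G.~Szeg\H{o}, \emph{\"Uber eine Eigenschaft der Exponentialreihe}, Sitzungsber. Berl. Math. Ges. \textbf{23} (1924), 50--64.

\end{thebibliography}

\end{document}
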